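\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inner}[2]{\left\langle #1,#2\right\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

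\title[Discrete minimal surfaces of high genus]{Convergence of Exact Solutions of the Membrane Matrix Model to Lawson Surfaces of High Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equation $\sum_b[X_b,[X_b,X_a]]=2\hbar^2X_a$ for Hermitian matrices is the matrix form of the equation of minimal surfaces in a sphere, and its solutions give rotating solutions of the membrane matrix model. We prove that, for every sufficiently large genus $g$, the Lawson surface $\xi_{g,1}$ is a limit of exact irreducible solutions. This follows from a criterion for minimal surfaces in spheres of any dimension, which involves their Jacobi fields and the eigenvalue $12$ of their Laplacian.
\end{abstract}
\maketitle

\section{Introduction}

The matrix model of Goldstone and Hoppe \cite{Hoppe82}, which is also the bosonic part of the model of \cite{BFSS97}, replaces the coordinate functions of a membrane by Hermitian matrices and their Poisson brackets by commutators. Its equations do not mention the topology of the membrane, so one expects it to contain membranes of every genus. Berezin--Toeplitz quantization \cite{BMS94} supports this at the level of approximate solutions. Arnlind, Hoppe and Theisen \cite{AHT04} showed that minimal surfaces in spheres give rotating membranes, and the corresponding matrix equation was studied in \cite{AHT04,AH10}; see also \cite{AHK19}. Lawson \cite{Lawson70} constructed closed minimal surfaces of every genus in $S^3$. This raises the problem of whether the matrix equation has \emph{exact} solutions of higher genus. We answer it positively, for all sufficiently large genera.

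The solutions in question are the Hermitian representations of the discrete minimal surface algebras of \cite{AH10} whose eigenvalues all coincide.

\begin{definition}\label{dms-def}
A \emph{discrete minimal surface} of size $N$ and parameter $\hbar>0$ is a tuple $X=(X_1,\ldots,X_d)$ of Hermitian $N\times N$ matrices such that:
\begin{equation}\label{dms-eq}
\sum_{b=1}^d\,[X_b,[X_b,X_a]]=2\hbar^2X_a\qquad(1\leq a\leq d).
\end{equation}
It is \emph{irreducible} when only scalar matrices commute with $X_1,\ldots,X_d$.
\end{definition}

If $X$ solves (\ref{dms-eq}) and $M=X/(\sqrt2\,\hbar)$, then the $2d$ matrices $W(t)=(M\cos t,M\sin t)$ solve the equations of motion $\ddot W_i=-\sum_j[W_j,[W_j,W_i]]$ and the Gauss constraint $\sum_i[W_i,\dot W_i]=0$. For $d=4$, this motion fits in the nine transverse dimensions of \cite{BFSS97}.

The representations of $\mathfrak{su}(2)$ solve (\ref{dms-eq}) and correspond to the great sphere. The clock and shift matrices correspond to the Clifford torus. More examples, built from Lie algebras or from matrices with few nonzero entries, are given in \cite{AHT04,AH10}. Noncompact minimal surfaces are quantized in \cite{ACH16,AHK19}, and spheres and tori are treated for a related first order equation in \cite{ABHHS09}. To our knowledge, no sequence of solutions of (\ref{dms-eq}) was known to approach a closed surface of genus at least two. We use the following notion of convergence.

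\begin{definition}\label{convergence-def}
Let $\Sigma\subseteq\R^d$ be a closed connected surface with area form $\omega$. A sequence of discrete minimal surfaces $X$, whose parameters $\hbar$ tend to $0$, \emph{converges to $\Sigma$} when:
\begin{enumerate}
\item for every polynomial $P$ in $d$ noncommuting variables,
\begin{equation*}
\norm{P(X)}\longrightarrow\max_\Sigma|P|\quad\text{and}\quad\frac1N\Tr P(X)\longrightarrow\frac{\int_\Sigma P\,\omega}{\int_\Sigma\omega};
\end{equation*}
\item for every $k$, the $k$-th eigenvalue of $A\mapsto\hbar^{-2}\sum_b[X_b,[X_b,A]]$ tends to the $k$-th eigenvalue of the Laplacian of $\Sigma$.
\end{enumerate}
\end{definition}

The first condition determines $\Sigma$, and hence its genus. The second forces all but finitely many terms of the sequence to be irreducible.

Our criterion uses symmetries. If $\Gamma\subseteq O(d)$ preserves $\Sigma$, a map $y:\Sigma\to\R^d$ is \emph{equivariant} when $y\circ\gamma=\gamma y$ for all $\gamma\in\Gamma$.

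\begin{definition}\label{nondegenerate-def}
Let $\Sigma$ be a closed, connected, oriented, embedded minimal surface in the unit sphere $S^{d-1}$. Let $\Gamma\subseteq O(d)$ be a finite group which preserves $\Sigma$ and its orientation. The pair $(\Sigma,\Gamma)$ is \emph{nondegenerate} when:
\begin{enumerate}
\item $H^1(\Sigma;\R)$ has no nonzero $\Gamma$-invariant element,
\item $\Sigma$ has no nonzero equivariant normal Jacobi field in $S^{d-1}$,
\item no nonzero $\Gamma$-invariant function $\varphi$ on $\Sigma$ satisfies $\Delta\varphi=12\varphi$.
\end{enumerate}
\end{definition}

The third condition appears because (\ref{dms-eq}) does not confine its solutions to a sphere: the eigenvalue $12$ is the resonance of radial perturbations.

We prove in Theorem (\ref{main-thm}) that the surface of every nondegenerate pair is a limit of discrete minimal surfaces. We then prove in Theorem (\ref{lawson-thm}) that Lawson's surface $\xi_{g,1}$ is such a limit for all large $g$, with matrices of every large size $N$ such that $N+g$ is odd. Our threshold for $g$ is not explicit, and we do not settle the remaining genera. For these, the first two conditions of Definition (\ref{nondegenerate-def}) hold, and only the third is left to check.

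We first linearize the classical equation. We then show that the spectrum of the linearized matrix equation converges to the classical spectrum. This is the main step, since the linearized equation acts on all matrices, and most of them are far from the quantizations of slowly varying functions. Last, we build a solution to high order in $\hbar$ and correct it to an exact one. The scheme of a formal solution followed by a uniform estimate on the linearization is Donaldson's, from his construction of balanced metrics \cite{Donaldson01}, and a spectral convergence theorem in that setting is due to Fine \cite{Fine12}. Our gauge condition is the usual background gauge of Yang--Mills theory.

\begin{notation}
Laplacians are nonnegative. Eigenvalues are listed in increasing order with multiplicity. The operator norm of a matrix is $\norm{\cdot}$. Braces denote Lie brackets, never anticommutators.
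\end{notation}

\begin{convention}
Most of our objects depend on an integer $n$, which we omit from the notation and assume to be large. Limits are taken as $n\to\infty$. The letter $C$ stands for constants independent of $n$. For matrices, $O(\cdot)$ refers to the operator norm.
\end{convention}

\section{Background on minimal surfaces and their Toeplitz operators}

We fix $\Sigma$ and $\Gamma$ as in Definition (\ref{nondegenerate-def}), without yet assuming nondegeneracy. Let $x:\Sigma\to\R^d$ be the inclusion, $g$ the genus and $\omega$ the area form. Minimality means that $\Delta x=2x$. The metric and the orientation make $\Sigma$ a Riemann surface, on which $\Gamma$ acts holomorphically.

We also fix a holomorphic line bundle $L$ of degree $\ell>0$ such that $\gamma^\ast L\cong L$ for all $\gamma\in\Gamma$. The bundle of the divisor given by a $\Gamma$-orbit is an example. Up to a constant factor, $L$ has a unique Hermitian metric whose curvature is a constant multiple of $\omega$. We set:
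\begin{equation*}
\hbar=\frac{1}{2\pi\ell n}\int_\Sigma\omega .
\end{equation*}
In a holomorphic coordinate $z$ and a holomorphic frame, the squared length of a section $s$ of $L^n$ is $|s(z)|^2e^{-\Phi/\hbar}$, where $i\partial\bar\partial\Phi=\omega$. The Chern connection is $\nabla_zs=s_z-\Phi_zs/\hbar$ and $\nabla_{\bar z}s=s_{\bar z}$. For smooth functions $f$ and $h$, the formulas
\begin{equation*}
Z_f=\frac{f_{\bar z}}{\Phi_{z\bar z}}\,\partial_z\quad\text{and}\quad\{f,h\}=\frac{f_{\bar z}h_z-f_zh_{\bar z}}{i\,\Phi_{z\bar z}}
\end{equation*}
define a global vector field of type $(1,0)$ and the Poisson bracket of $\omega$.

Let $\Hil$ be the space of holomorphic sections of $L^n$, with the inner product of $L^2(\omega)$. Its dimension is $N=\ell n+1-g$. Let $\Pi$ be the orthogonal projection onto $\Hil$, and let $T(f)=\Pi f\Pi$, seen as an operator on $\Hil$. For operators $A$ and $B$ on $\Hil$, we set:
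\begin{equation*}
\{A,B\}=\frac{1}{i\hbar}[A,B],\qquad\inner{A}{B}=2\pi\hbar\Tr(A^\ast B),\qquad\norm{A}_2=\inner{A}{A}^{1/2}.
\end{equation*}
We extend the inner product to tuples by summing over the components. Note that $\norm{A}_2\leq C\norm{A}$ and $\norm{A}\leq C\hbar^{-1/2}\norm{A}_2$.

A \emph{Toeplitz sequence} is a sequence $A$ of operators on the spaces $\Hil$ for which there are smooth functions $f_0,f_1,\ldots$ such that $A=\sum_{k<m}\hbar^kT(f_k)+O(\hbar^m)$ for all $m$. Its \emph{symbol} is $f_0$. If the symbol vanishes, then $\hbar^{-1}A$ is again a Toeplitz sequence. We need the following standard results.

\begin{theorem}[\cite{BMS94,Schlichenmaier00,MaMarinescu07}]\label{toeplitz-thm}
\leavevmode
\begin{enumerate}
\item For every smooth $f$, the norm $\norm{T(f)}$ tends to $\max_\Sigma|f|$.
\item If $A$ and $B$ are Toeplitz sequences with symbols $f$ and $h$, then $AB$ and $\{A,B\}$ are Toeplitz sequences with symbols $fh$ and $\{f,h\}$.
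\item If $(s_j)$ is an orthonormal basis of $\Hil$, then $2\pi\hbar\sum_j|s_j|^2$ tends to $1$ uniformly on $\Sigma$.
\item Every smooth section $u$ of $L^n$ satisfies $\norm{u-\Pi u}_{L^2}^2\leq C\hbar\norm{\bar\partial u}_{L^2}^2$.
\end{enumerate}
\end{theorem}

By (3), $2\pi\hbar\Tr T(f)$ tends to $\int f\omega$. With (2), it follows that $\inner{T(f)}{T(h)}$ tends to $\int\bar fh\,\omega$.

Each $\gamma\in\Gamma$ lifts to an isometric holomorphic automorphism of $L$, which is unique up to a phase. Conjugation by the induced unitary of $\Hil$ is a $\ast$-automorphism $\alpha_\gamma$ such that $\alpha_\gamma T(f)=T(f\circ\gamma)$. A tuple $Y$ of $d$ operators is \emph{equivariant} when $\alpha_\gamma Y_a=\sum_b\gamma_{ab}Y_b$ for all $\gamma$ and $a$. If $y$ is an equivariant map, then $T(y)=(T(y_a))_a$ is equivariant. Conversely, by (1), an equivariant Toeplitz sequence of Hermitian tuples has a real, equivariant symbol.

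The real smooth functions on $\Sigma$ and the Hermitian operators on $\Hil$ are both real Lie algebras for $\{\cdot,\cdot\}$. In either one, for $d$-tuples $X$ and $Y$, we set:
\begin{align*}
\Delta_XA&=-\sum_b\{X_b,\{X_b,A\}\},&\E(X)_a&=\Delta_XX_a-2X_a,\\
\G_XY&=\sum_b\{X_b,Y_b\},&(\J_XY)_a&=\Delta_XY_a-2Y_a-2\sum_b\{\{X_a,X_b\},Y_b\}.
\end{align*}
For matrices, $\E(X)=0$ is Equation (\ref{dms-eq}). We write $\{X,A\}$ for the tuple $(\{X_a,A\})_a$, and $\E'_X$ for the derivative of $\E$ at $X$. The Jacobi identity gives:
\begin{equation}\label{identities-eq}
\G_X\E(X)=0,\qquad\G_X\{X,A\}=-\Delta_XA,\qquad\E'_XY=\J_XY+\{X,\G_XY\}.
\end{equation}
For the first identity, set $F_{ab}=\{X_a,X_b\}$. By antisymmetry, $\sum_{a,b}\{X_a,\{X_b,F_{ba}\}\}=\frac12\sum_{a,b}\{F_{ab},F_{ba}\}=0$. For the third, differentiate $\E$ and use
\begin{equation*}
\{X_b,\{Y_b,X_a\}\}=\{\{X_b,Y_b\},X_a\}+\{Y_b,\{X_b,X_a\}\}.
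\end{equation*}
Each map $\{A,\cdot\}$ is skew-symmetric, for the inner product of $L^2(\omega)$ or for $\inner{\cdot}{\cdot}$. Hence $\Delta_X$ and $\J_X$ are symmetric. When $X$ is equivariant, so is $\E(X)$, and $\J_X$ preserves equivariant tuples.

Let $u:\Sigma\to\R^d$ be an immersion whose area form is $\rho\,\omega$. In the metric induced by $u$, we have $\sum_b\{u_b,f\}\{u_b,h\}=\rho^2\,\nabla f\cdot\nabla h$. Integration by parts yields:
\begin{equation}\label{laplacian-eq}
\Delta_uf=-\rho\Div(\rho\nabla f).
\end{equation}
In particular, $\Delta_x=\Delta$ and $\E(x)=0$, and $\J_x$ is elliptic. Our first lemma explains Definition (\ref{nondegenerate-def}).

\begin{lemma}\label{classical-lemma}
If $(\Sigma,\Gamma)$ is nondegenerate, then $\J_x$ is a bijection of the space of smooth equivariant maps $\Sigma\to\R^d$. If moreover $e$ is such a map and $\G_xe=0$, then $y=\J_x^{-1}e$ satisfies $\E'_xy=e$.
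\end{lemma}

\begin{proof}
Differentiating the first identity of (\ref{identities-eq}) at $x$ gives $\G_x\E'_x=0$. By the other two identities, $\G_x\J_xy=\Delta\G_xy$ for all $y$. Therefore:
\begin{equation}\label{gauge-eq}
\G_x\J_xy=0\implies\G_xy\text{ is constant and }\E'_xy=\J_xy .
\end{equation}
So the second assertion follows from the first. As $\J_x$ is elliptic, symmetric and commutes with $\Gamma$, it suffices to show that it is injective on equivariant maps.

We first compute $\E'_x$. Let $u$ be an immersion with mean curvature vector $H$, taken as the trace of the second fundamental form. By (\ref{laplacian-eq}), the splitting of $\E(u)$ into its tangent and normal parts is:
\begin{equation*}
\E(u)=-\nabla\left(\tfrac12\rho^2+|u|^2\right)-\left[(H+2u^\perp)+(\rho^2-1)H\right].
\end{equation*}
At $u=x$ we have $\rho=1$ and $H=-2x$, and both parts vanish. Their derivatives at $x$ are thus tangent and normal to $\Sigma$, respectively.

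Write a variation as $y=v+\varphi x+\nu$, where $v$ is tangent to $\Sigma$, and $\nu$ is normal to $\Sigma$ and tangent to the sphere. The variation of $\rho$ is $\Div v+2\varphi$, and that of $|u|^2$ is $2\varphi$. The expression $H+2u^\perp$ commutes with reparametrizations and vanishes at $x$, so its variation depends only on $w=\varphi x+\nu$. By the usual formula for the variation of $H$, it equals:
\begin{equation*}
-\Delta^\perp w+\sum_{i,j}(w\cdot\mathrm{II}_{ij})\,\mathrm{II}_{ij}+2w .
\end{equation*}
In an orthonormal frame, $\mathrm{II}_{ij}=-\delta_{ij}x+B_{ij}$, where $B$ is traceless and orthogonal to $x$. Moreover, $x$ is parallel in the normal bundle. The last expression is thus $(4\varphi-\Delta\varphi)x-\mathcal{J}\nu$, where
\begin{equation*}
\mathcal{J}\nu=\Delta^\perp\nu-2\nu-\sum_{i,j}(\nu\cdot B_{ij})B_{ij}
\end{equation*}
is the Jacobi operator of $\Sigma$ in $S^{d-1}$. Adding up, we obtain:
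\begin{equation}\label{linearization-eq}
\E'_xy=-\nabla(\Div v+4\varphi)+(\Delta\varphi+4\varphi+4\Div v)\,x+\mathcal{J}\nu .
\end{equation}

Now let $y$ be equivariant with $\J_xy=0$. By (\ref{gauge-eq}), $\E'_xy=0$ and $\G_xy$ is constant. By (\ref{linearization-eq}), $\mathcal{J}\nu=0$, so $\nu=0$. Also, $\Div v+4\varphi$ is a constant $c$, and $\Delta\varphi-12\varphi+4c=0$. Averaging these two equations over $\Sigma$ shows that the mean of $\varphi$ equals both $c/4$ and $c/3$. Hence $c=0$ and $\Delta\varphi=12\varphi$, so that $\varphi=0$ and $\Div v=0$.

The form $\omega(v,\cdot)$ is then closed and $\Gamma$-invariant, hence exact. So $y=\{x,h\}$ for some function $h$. Since $\Delta h=-\G_xy$ is constant, $h$ is constant and $y=0$.
\end{proof}

\section{A continuous family of Jacobi operators}

Our existence proof rests on the fact that quantization creates no new low eigenvalues.

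\begin{theorem}\label{spectral-thm}
Let $X$ be a Toeplitz sequence of equivariant Hermitian $d$-tuples with symbol $x$. For every $k$:
\begin{enumerate}
\item the $k$-th eigenvalue of $\Delta_X$ on Hermitian operators tends to the $k$-th eigenvalue of $\Delta$,
\item the $k$-th eigenvalue of $\J_X$ on equivariant Hermitian tuples tends to the $k$-th eigenvalue of $\J_x$ on equivariant maps.
\end{enumerate}
\end{theorem}

To prove it, we establish a form of Rellich's theorem for matrices, in which the role of the Dirichlet energy is played by:
\begin{equation*}
\D(A)^2=\sum_a\norm{\{T(x_a),A\}}_2^2 .
\end{equation*}
We start with a variant of Tuynman's relation \cite{Tuynman87} between Toeplitz operators and geometric quantization. Norms of sections are $L^2$ norms.

\begin{lemma}\label{tuynman-lemma}
For every smooth function $f$ and every $s\in\Hil$, we have:
\begin{equation*}
T(f)s=fs+\hbar\nabla_{Z_f}s+R_fs\quad\text{with}\quad\norm{R_fs}\leq C_f\hbar\norm{s}.
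\end{equation*}
Moreover, $\sum_a\norm{(1-\Pi)x_as}^2\leq\hbar\,(1+C\sqrt\hbar)\norm{s}^2$.
\end{lemma}

\begin{proof}
Since $s$ is holomorphic, $\partial_{\bar z}\nabla_zs=-\Phi_{z\bar z}s/\hbar$. Since $x$ is isometric, we have $\sum_a|\partial_{\bar z}x_a|^2=\Phi_{z\bar z}$. An integration by parts gives:
\begin{equation}\label{gradient-eq}
\sum_a\norm{\nabla_{Z_{x_a}}s}^2=\int_\Sigma|\nabla_zs|^2e^{-\Phi/\hbar}\,i\,dz\wedge d\bar z=\frac1\hbar\norm{s}^2 .
\end{equation}
Let $u=fs+\hbar\nabla_{Z_f}s$. In $\partial_{\bar z}u$, the two terms $\pm f_{\bar z}s$ cancel, and we are left with:
\begin{equation*}
\partial_{\bar z}u=\hbar\,\partial_{\bar z}\!\left(f_{\bar z}/\Phi_{z\bar z}\right)\nabla_zs .
\end{equation*}
So $\norm{\bar\partial u}\leq C_f\sqrt\hbar\norm{s}$ by (\ref{gradient-eq}), and $\norm{u-\Pi u}\leq C_f\hbar\norm{s}$ by Theorem (\ref{toeplitz-thm}).

Write $(\cdot,\cdot)$ for the pointwise Hermitian product, linear in its first variable. For $s'\in\Hil$ we have $Z_f(s,s')=(\nabla_{Z_f}s,s')$. Integrating, we get $\Pi\nabla_{Z_f}s=-T(\Div Z_f)s$. Thus:
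\begin{equation*}
R_fs=(\Pi u-u)+\hbar\,T(\Div Z_f)s,
\end{equation*}
which proves the first assertion. The second follows from (\ref{gradient-eq}) and the identity $(1-\Pi)x_as=-\hbar\nabla_{Z_{x_a}}s-R_{x_a}s$.
\end{proof}

Let $(s_j)$ be an orthonormal basis of $\Hil$. To a linear map $B$ from $\Hil$ to the smooth sections of $L^n$, we associate a function and a number:
\begin{equation*}
\sigma(B)=2\pi\hbar\sum_j(Bs_j,s_j),\qquad\norm{B}_2^2=2\pi\hbar\sum_j\norm{Bs_j}^2 .
\end{equation*}
By the Cauchy--Schwarz inequality and Theorem (\ref{toeplitz-thm}), $\norm{\sigma(B)}_{L^2}\leq C\norm{B}_2$. On operators of $\Hil$, the map $\sigma$ is the adjoint of $T$. In particular, it commutes with $\Gamma$ and sends adjoints to complex conjugates.

\begin{lemma}\label{sobolev-lemma}
For every Hermitian $A$, we have $\norm{\nabla\sigma(A)}_{L^2}\leq C\left(\D(A)+\norm{A}_2\right)$.
\end{lemma}

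\begin{proof}
Let $f$ be real. As the $s_j$ are holomorphic, $\sigma(\nabla_{Z_f}A)=Z_f\sigma(A)$. Lemma (\ref{tuynman-lemma}) gives:
\begin{equation*}
\sigma(T(f)A)=f\sigma(A)+\hbar Z_f\sigma(A)+\sigma(R_fA).
\end{equation*}
We subtract the complex conjugate of this identity and divide by $i\hbar$. We obtain:
\begin{equation*}
\norm{\sigma(\{T(f),A\})-\{f,\sigma(A)\}}_{L^2}\leq\frac2\hbar\norm{\sigma(R_fA)}_{L^2}\leq C_f\norm{A}_2 .
\end{equation*}
It remains to take $f=x_a$, and to recall that $|\nabla h|^2=\sum_a\{x_a,h\}^2$ for real $h$.
\end{proof}

The map $\sigma$ can shrink a general matrix drastically. The next lemma shows that this does not happen at bounded energy. It is here, and in Lemma (\ref{chain-lemma}), that $\Sigma$ must be embedded.

\begin{lemma}\label{mass-lemma}
There is a sequence $\varepsilon_n\to0$ such that, for every Hermitian $A$:
\begin{equation*}
(1-\varepsilon_n)\norm{A}_2^2\leq\norm{\sigma(A)}_{L^2}^2+\frac\hbar2\,\D(A)^2 .
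\end{equation*}
\end{lemma}

\begin{proof}
Set $W_q(p)=|x(p)-x(q)|^2$. We claim that there is a sequence $\delta_n\to0$ such that, for all $q\in\Sigma$ and $s\in\Hil$:
\begin{equation}\label{oscillator-eq}
\int_\Sigma W_q|s|^2\omega\geq2\hbar\left[(2-\delta_n)\norm{s}^2-2\pi\hbar\,|s(q)|^2\right].
\end{equation}
Suppose not. Along a subsequence, there are then points $q$ and unit vectors $s$ which violate (\ref{oscillator-eq}) with a fixed $\delta>0$ in place of $\delta_n$. In particular, $\int W_q|s|^2\omega\leq4\hbar$. We choose a coordinate centered at $q$ and a frame in which
\begin{equation*}
\Phi=\tfrac12|z|^2+O(|z|^3),\qquad\Phi_{z\bar z}=\tfrac12+O(|z|),\qquad W_q=|z|^2+O(|z|^3).
\end{equation*}
By compactness, the size of the chart and the constants can be taken independent of $q$.

The holomorphic functions $\zeta\mapsto\sqrt\hbar\,s(\sqrt\hbar\,\zeta)$ are bounded in $L^2$ on each disc. A subsequence thus converges locally uniformly to an entire function $F$. As $\Sigma$ is embedded, $W_q\geq c\operatorname{dist}(\cdot,q)^2$ for some $c>0$. So the mass of $|s|^2$ outside of the disc $|z|\leq r\sqrt\hbar$ is at most $C/r^2$. It follows that $\int_\C|F|^2e^{-|\zeta|^2/2}=1$ for Lebesgue measure.

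Let $c_k$ be the coefficients of $F$ in the orthonormal basis $\zeta^k/\sqrt{2\pi2^kk!}$. By Fatou's lemma:
\begin{equation*}
\liminf\frac1\hbar\int_\Sigma W_q|s|^2\omega\geq\int_\C|\zeta|^2|F|^2e^{-|\zeta|^2/2}=\sum_k2(k+1)|c_k|^2\geq2\left(2-|c_0|^2\right).
\end{equation*}
Since $2\pi\hbar|s(q)|^2$ tends to $2\pi|F(0)|^2=|c_0|^2$, this is a contradiction. The claim is proved.

We now extend $A$ by zero to all square integrable sections. Its kernel $A(p,q)$ is holomorphic in $p$, and $\sigma(A)(q)=2\pi\hbar A(q,q)$. We apply (\ref{oscillator-eq}) to $A(\cdot,q)$ and integrate over $q$. The operator $x_aA-Ax_a$ has kernel $(x_a(p)-x_a(q))A(p,q)$, so we get:
\begin{equation*}
\sum_a\norm{x_aA-Ax_a}_2^2\geq2\hbar\left[(2-\delta_n)\norm{A}_2^2-\norm{\sigma(A)}_{L^2}^2\right].
\end{equation*}
Here $\norm{\cdot}_2^2$ is still $2\pi\hbar$ times the squared Hilbert--Schmidt norm. On the other hand:
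\begin{equation*}
x_aA-Ax_a=[T(x_a),A]+(1-\Pi)x_aA-Ax_a(1-\Pi).
\end{equation*}
These three terms are orthogonal, and the last two have the same norm. By Lemma (\ref{tuynman-lemma}):
\begin{equation*}
\sum_a\norm{x_aA-Ax_a}_2^2\leq\hbar^2\D(A)^2+2\hbar\,(1+C\sqrt\hbar)\norm{A}_2^2 .
\end{equation*}
Comparing the two bounds proves the lemma, with $\varepsilon_n=\delta_n+C\sqrt\hbar$.
\end{proof}

We also need to know that the last term of $\J_X$ behaves like an operator of order one.

\begin{lemma}\label{chain-lemma}
If $B$ is a Toeplitz sequence, then $\norm{\{B,A\}}_2\leq C_B\left(\D(A)+\norm{A}_2\right)$ for all $A$.
\end{lemma}

\begin{proof}
By Theorem (\ref{toeplitz-thm}), $\norm{(1-\Pi)h\Pi}\leq C\sqrt\hbar\max|\nabla h|$ for every smooth $h$. Since $T(uh)-T(u)T(h)=\Pi u(1-\Pi)h\Pi$, we deduce:
\begin{equation*}
\norm{T(uh)-T(u)T(h)}\leq C\hbar\max|\nabla u|\max|\nabla h| .
\end{equation*}
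Let $k\in\R^d$ and $u=k\cdot x$. By this bound, the derivative of $t\mapsto e^{i(1-t)T(u)}T(e^{itu})$ has norm at most $C\hbar|k|^2$ on $[0,1]$. Therefore $\norm{e^{iT(u)}-T(e^{iu})}\leq C\hbar|k|^2$.

The symbol of $B$ extends to a smooth, compactly supported function on $\R^d$. It can thus be written as $\int\psi(k)e^{ik\cdot x}dk$ with $\psi$ a Schwartz function. Hence:
\begin{equation*}
B=\int_{\R^d}\psi(k)\,e^{ik\cdot T(x)}\,dk+O(\hbar).
\end{equation*}
The remainder contributes at most $C_B\norm{A}_2$ to $\norm{\{B,A\}}_2$. For the integral, we use $\norm{[e^{ik\cdot T(x)},A]}_2\leq\norm{[k\cdot T(x),A]}_2\leq\hbar|k|\,\D(A)$.
\end{proof}

\begin{proof}[Proof of Theorem (\ref{spectral-thm})]
We prove (2). The proof of (1) is the same, with single operators in place of equivariant tuples. Let $\kappa_1^n\leq\kappa_2^n\leq\cdots$ and $\kappa_1\leq\kappa_2\leq\cdots$ be the eigenvalues of $\J_X$ and of $\J_x$ on the equivariant subspaces. We apply $\sigma$ to tuples componentwise, and we sum $\D^2$ over the components.

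By Theorem (\ref{toeplitz-thm}), every smooth $w:\Sigma\to\R^d$ satisfies:
\begin{equation}\label{consistency-eq}
\J_XT(w)=T(\J_xw)+O(\hbar).
\end{equation}
Let $w^1,\ldots,w^k$ be orthonormal equivariant eigenfunctions for $\kappa_1,\ldots,\kappa_k$. The Gram matrix of the $T(w^j)$ tends to the identity, and $\inner{T(w^i)}{\J_XT(w^j)}$ tends to $\kappa_j\delta_{ij}$. By the min-max principle, $\limsup\kappa_k^n\leq\kappa_k$.

Since $X=T(x)+O(\hbar)$, we have:
\begin{equation*}
\inner{A}{\Delta_XA}=\sum_a\norm{\{X_a,A\}}_2^2\geq\tfrac12\D(A)^2-C\norm{A}_2^2 .
\end{equation*}
We apply Lemma (\ref{chain-lemma}) to the Toeplitz sequences $\{X_a,X_b\}$ and obtain:
\begin{equation}\label{garding-eq}
\inner{Y}{\J_XY}\geq\tfrac14\D(Y)^2-C\norm{Y}_2^2 .
\end{equation}

Let $Y^1,\ldots,Y^k$ be orthonormal equivariant eigenvectors for $\kappa_1^n,\ldots,\kappa_k^n$. These eigenvalues are bounded above by the first step, and below by (\ref{garding-eq}). The numbers $\D(Y^j)$ are bounded too, again by (\ref{garding-eq}). We pass to a subsequence along which $\kappa_k^n$ tends to its lower limit. By Lemma (\ref{sobolev-lemma}) and Rellich's theorem, we may also assume that each $\sigma(Y^j)$ converges in $L^2$ to an equivariant map $y^j$, and that each $\kappa_j^n$ converges to some $\kappa_j'$.

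Lemma (\ref{mass-lemma}), applied to $\sum_jc_jY^j$, shows that $\|\sum_jc_jy^j\|_{L^2}\geq|c|$ for all $c\in\R^k$. So the $y^j$ are linearly independent. For every smooth $w$, Equation (\ref{consistency-eq}) and the symmetry of $\J_X$ give:
\begin{equation*}
\int_\Sigma y^j\cdot\J_xw\;\omega=\lim\inner{Y^j}{T(\J_xw)}=\lim\inner{\J_XY^j}{T(w)}=\kappa_j'\int_\Sigma y^j\cdot w\;\omega .
\end{equation*}
By elliptic regularity, $y^j$ is an eigenfunction of $\J_x$ with eigenvalue $\kappa_j'\leq\kappa_k'$. As there are $k$ independent ones, $\kappa_k\leq\kappa_k'=\liminf\kappa_k^n$.
\end{proof}

\section{Existence and convergence}

We can now state our two main results.

\begin{theorem}\label{main-thm}
Let $(\Sigma,\Gamma)$ be a nondegenerate pair, where $\Sigma\subseteq S^{d-1}$ has genus $g$. Let $L$ be a holomorphic line bundle of degree $\ell>0$ on $\Sigma$ whose isomorphism class is $\Gamma$-invariant. For all sufficiently large $n$, there is an irreducible, equivariant discrete minimal surface $X$ of size $\ell n+1-g$ and parameter $\hbar=\operatorname{Area}(\Sigma)/(2\pi\ell n)$, such that:
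\begin{equation*}
X_a=T(x_a)+O(\hbar)\quad\text{and}\quad\frac{1}{i\hbar}[X_a,X_b]=T(\{x_a,x_b\})+O(\hbar).
\end{equation*}
These discrete minimal surfaces converge to $\Sigma$.
\end{theorem}

\begin{theorem}\label{lawson-thm}
There is an integer $g_0$ with the following property. For every $g\geq g_0$, and for all sufficiently large $N$ such that $N+g$ is odd, there is an irreducible solution of (\ref{dms-eq}) by four Hermitian $N\times N$ matrices. As $N\to\infty$, these solutions converge to the Lawson surface $\xi_{g,1}\subseteq S^3$, which has genus $g$.
\end{theorem}

For Theorem (\ref{main-thm}), we first solve the equation to any finite order.

\begin{lemma}\label{formal-lemma}
Under the hypotheses of Theorem (\ref{main-thm}), for every $m\geq1$ there is a Toeplitz sequence $X'$ of equivariant Hermitian tuples, with symbol $x$, such that $\hbar^{-m}\E(X')$ is a Toeplitz sequence.
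\end{lemma}

\begin{proof}
For $m=1$ we take $X'=T(x)$, since $\E(T(x))$ has symbol $\E(x)=0$.

Suppose that $X'$ has been found for some $m\geq1$. Let $e$ be the symbol of $\hbar^{-m}\E(X')$, which is real and equivariant. Taking symbols in the identity $\G_{X'}(\hbar^{-m}\E(X'))=0$ gives $\G_xe=0$. By Lemma (\ref{classical-lemma}), there is a smooth equivariant $y$ with $\E'_xy=-e$. Now:
\begin{equation*}
\hbar^{-m}\E\left(X'+\hbar^mT(y)\right)=\hbar^{-m}\E(X')+\E'_{X'}T(y)+\hbar^mB,
\end{equation*}
where $B$ is a Toeplitz sequence by Theorem (\ref{toeplitz-thm}). The symbol of the right hand side is $e+\E'_xy=0$. So $X'+\hbar^mT(y)$ has the required property for $m+1$.
\end{proof}

\begin{proof}[Proof of Theorem (\ref{main-thm})]
Let $X'$ be given by Lemma (\ref{formal-lemma}) with $m=4$. We work in the real Hilbert space of equivariant Hermitian tuples, with the norm $\norm{\cdot}_2$. By Lemma (\ref{classical-lemma}), $0$ is not an eigenvalue of $\J_x$ on equivariant maps. By Theorem (\ref{spectral-thm}), the spectrum of $\J_{X'}$ therefore avoids a fixed neighborhood of $0$ for large $n$. Thus $\J_{X'}$ has an inverse of norm at most $C$.

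We solve the equation:
\begin{equation}\label{fixed-eq}
\E(X'+Y)-\{X'+Y,\G_{X'}Y\}=0 .
\end{equation}
By (\ref{identities-eq}), its left hand side is $\E(X')+\J_{X'}Y+\mathsf{Q}(Y)$. The remainder $\mathsf{Q}(Y)$ is equivariant and Hermitian. It is $\hbar^{-2}$ times a fixed linear combination of products of three components of $X'$ and $Y$, with at least two factors from $Y$. Hence, if $\norm{Y}$ and $\norm{Y'}$ are at most $1$:
\begin{equation*}
\norm{\mathsf{Q}(Y)-\mathsf{Q}(Y')}_2\leq C\hbar^{-2}\left(\norm{Y}+\norm{Y'}\right)\norm{Y-Y'}_2 .
\end{equation*}
Choose $r$, independent of $n$, such that $\norm{\J_{X'}^{-1}\E(X')}_2\leq r\hbar^4/2$. On the ball $\norm{Y}_2\leq r\hbar^4$, we have $\norm{Y}=O(\hbar^{7/2})$. So the map
\begin{equation*}
Y\longmapsto-\J_{X'}^{-1}\left(\E(X')+\mathsf{Q}(Y)\right)
\end{equation*}
has Lipschitz constant $O(\hbar^{3/2})$ on this ball. For large $n$, it is a contraction of the ball into itself, and its fixed point $Y$ solves (\ref{fixed-eq}).

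Set $X=X'+Y$ and $A=\G_{X'}Y$, so that $\E(X)=\{X,A\}$. Applying $\G_X$ and using (\ref{identities-eq}), we get $\Delta_XA=0$. Therefore:
\begin{equation*}
\norm{\E(X)}_2^2=\sum_a\norm{\{X_a,A\}}_2^2=\inner{A}{\Delta_XA}=0,
\end{equation*}
and $X$ is a discrete minimal surface.

Since $X=X'+O(\hbar^{7/2})$, the two estimates of the theorem follow from Theorem (\ref{toeplitz-thm}). So does the first condition of Definition (\ref{convergence-def}), because $P(X)=T(P(x))+O(\hbar)$. The operator $\Delta_X-\Delta_{X'}$ has norm $O(\hbar^{3/2})$ for $\norm{\cdot}_2$, so the second condition follows from Theorem (\ref{spectral-thm}). In particular, the kernel of $\Delta_X$ has dimension one for large $n$. This kernel is the commutant of $X$, so $X$ is irreducible.
\end{proof}

We turn to the Lawson surfaces. We view $S^3$ in $\C^2$, fix $g\geq2$, and set:
\begin{align*}
p_k&=\left(e^{i\pi k/(g+1)},0\right),&q_l&=\left(0,i^l\right),\\
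S_1(z,w)&=(\bar z,iw),&S_2(z,w)&=\left(e^{i\pi/(g+1)}z,\bar w\right).
\end{align*}
The points $p_k$, $p_{k+1}$, $q_l$ and $q_{l+1}$ span a tetrahedron, and these tetrahedra tile $S^3$. The surface $\xi_{g,1}$ is the union of one minimal disc in each tetrahedron with $k+l$ even. The maps $S_1$ and $S_2$ permute those tetrahedra. We use the following known facts.

\begin{theorem}[\cite{Lawson70,Kusner89,KW20}]\label{known-lawson-thm}
For $g\geq2$, the surface $\xi_{g,1}$ is closed, connected, embedded and minimal, of genus $g$. Moreover:
\begin{enumerate}
\item it contains the geodesic arcs $p_kq_l$ for all $k$ and $l$, and it is invariant under $S_1$ and $S_2$,
\item its area is less than $8\pi$,
\item each of its Jacobi fields is the normal part of a Killing field of $S^3$.
\end{enumerate}
\end{theorem}

The area bound is Kusner's \cite{Kusner89}. Kapouleas and Wiygul \cite{KW20} proved the last assertion, as well as the uniqueness of the discs, from which the symmetries follow. Let $\Gamma_g$ be the group generated by $S_1$ and $S_2$. It is finite, since it permutes the points $p_k$ and $q_l$.

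\begin{lemma}\label{lawson-lemma}
For every $g\geq2$, the group $\Gamma_g$ preserves the orientation of $\xi_{g,1}$, and the first two conditions of Definition (\ref{nondegenerate-def}) hold. Moreover, $\xi_{g,1}$ carries a holomorphic line bundle of degree $2$ whose class is $\Gamma_g$-invariant.
\end{lemma}

\begin{proof}
Since the surface contains the arcs $p_kq_l$, its tangent plane is $0\oplus\C$ at $p_0$ and $\C\oplus0$ at $q_0$. The map $S_1$ fixes $p_0$ and rotates the first plane. The map $S_2$ fixes $q_0$ and rotates the second. So both preserve the orientation.

The holomorphic involution $S_1^2$ fixes the $2g+2$ points $p_k$. By the Riemann--Hurwitz formula, it is a hyperelliptic involution. It thus acts by $-1$ on $H^1(\xi_{g,1};\R)$, which gives the first condition. The hyperelliptic line bundle has degree $2$. As $g\geq2$, it is unique, and so its class is invariant under all automorphisms.

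An equivariant Jacobi field is the normal part of some $K\in\mathfrak{so}(4)$. After averaging over $\Gamma_g$, we may assume that $K$ commutes with $\Gamma_g$. It then preserves the fixed plane $0\oplus\C$ of $S_2^2$, so $K(z,w)=(iaz,ibw)$ with $a$ and $b$ real. Commutation with $S_1$ gives $a=0$, and commutation with $S_2$ gives $b=0$.
\end{proof}

The third condition is more delicate. As $g$ grows, $\xi_{g,1}$ approaches two great spheres, and $12$ is an eigenvalue of the round sphere. The symmetry $S_1$ removes this resonance.

\begin{lemma}\label{resonance-lemma}
For all sufficiently large $g$, no nonzero $\Gamma_g$-invariant function $\varphi$ on $\xi_{g,1}$ satisfies $\Delta\varphi=12\varphi$.
\end{lemma}

\begin{proof}
In this proof, limits are taken as $g\to\infty$. Suppose that such functions $\varphi_g$ exist for infinitely many $g$, and normalize them by $\int\varphi_g^2\,\omega=1$. They satisfy $\int\varphi_g\,\omega=0$.

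We first recall why the surfaces converge. Consider the four open hemispheres:
\begin{equation*}
\Omega_l=\left\{(z,i^lt)\in S^3:t>0\right\}\qquad(0\leq l\leq3).
\end{equation*}
By the area bound and Allard's compactness theorem \cite{Allard72}, a subsequence of our surfaces converges to a stationary integral varifold of mass at most $8\pi$. The arcs $p_kq_l$ become dense in $\bigcup_l\Omega_l$. By the monotonicity formula, the support of the limit contains these hemispheres, and the limit has density at least one on them. Their total area is $8\pi$, so the limit is exactly their union, with multiplicity one. By Allard's regularity theorem, the convergence is smooth near every point of $\bigcup_l\Omega_l$.

The mean curvature vectors of our surfaces in $\R^4$ have length $2$, and their areas are bounded. The Michael--Simon Sobolev inequality \cite{MichaelSimon73} and Moser iteration therefore bound $\max|\varphi_g|$ independently of $g$. By elliptic estimates, a subsequence of $\varphi_g$ converges locally smoothly to a function $\varphi$ on $\bigcup_l\Omega_l$ with $\Delta\varphi=12\varphi$. The functions $\varphi_g$ are uniformly bounded, and the limit varifold gives no mass to the circle $w=0$. Hence:
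\begin{equation}\label{limit-eq}
\sum_l\int_{\Omega_l}\varphi^2=1\quad\text{and}\quad\sum_l\int_{\Omega_l}\varphi=0 .
\end{equation}

The powers of $S_2^2$ approximate every rotation of the variable $z$. So on each $\Omega_l$, the function $\varphi$ depends only on $t$. The map $S_1$ permutes the hemispheres cyclically, so this function of $t$ does not depend on $l$. It solves Legendre's equation of degree $3$ and is smooth at the pole $t=1$. It thus equals $c\,(5t^3-3t)$ for some constant $c$, and:
\begin{equation*}
\sum_l\int_{\Omega_l}\varphi=8\pi c\int_0^1(5t^3-3t)\,dt=-2\pi c .
\end{equation*}
The second equation of (\ref{limit-eq}) gives $c=0$, which contradicts the first.
\end{proof}

\begin{proof}[Proof of Theorem (\ref{lawson-thm})]
By Lemmas (\ref{lawson-lemma}) and (\ref{resonance-lemma}), the pair $(\xi_{g,1},\Gamma_g)$ is nondegenerate for all large $g$. We apply Theorem (\ref{main-thm}) to the hyperelliptic line bundle. As $\ell=2$, the sizes $N=2n+1-g$ run through all large integers such that $N+g$ is odd.
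\end{proof}

\end{document}
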